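\documentclass[envcountsame,envcountsect]{llncs}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.3in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bd}{\mathcal{B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\half}{\tfrac12}
\newcommand{\myparagraph}[1]{\medskip\noindent{\sc #1}}

\title{Sharp Leakage Bounds for\\Two-Party Quantum Cryptography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Salvail, Schaffner and Sot\'akov\'a proved that a correct quantum protocol
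for a non-trivial two-party primitive must leak information to an
honest-but-curious player. They asked whether the amount leaked grows with
the total variation distance from the trivial primitives. We prove a lower
bound that depends on this distance alone, and not on the size of any
alphabet or register. We also find the best such bound to leading order at
both ends of the range. The least leakage of a primitive at distance at
least $d$ is $(2+o(1))\,d^2\log(1/d)$ as $d\to0$, and
$(1+o(1))\log\frac1{1-d}$ as $d\to1$. If protocols are only required to
have the right output distribution, the first constant is unchanged and the
second becomes $\frac12$. Along the way we bound the leakage of every
primitive from below by an additive convex program. This gives a direct-sum
bound and new bounds for string and noisy oblivious transfer.
\end{abstract}

\section{Introduction}
\label{sec:intro}

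Two honest players can use a quantum channel to agree on a secret
key~\cite{BB84}. Two players who distrust each other gain much less from it:
they can obtain neither bit commitment~\cite{Mayers97,LC97} nor oblivious
transfer~\cite{Lo97}. Salvail, Schaffner and
Sot\'akov\'a~\cite{SSS09,SSS15} extended the latter impossibility to all
non-trivial primitives. For them, a primitive is a distribution $P=P_{X,Y}$
of outputs for Alice and Bob. It is \emph{trivial} if $X$ and $Y$ are
independent given a value that both players can compute from their own
output. Players who purify their actions end a protocol in a pure state
$\ket\psi_{AA'BB'}$, with output registers $A,B$ and work registers $A',B'$.
The \emph{leakage} of this state is
\[
\Delta_\psi=\max\{S(X;BB'),\,S(AA';Y)\}-I(X;Y).
\]
The main theorem of~\cite{SSS09} says that $\Delta_\psi>0$ whenever $P$ is
non-trivial.

That theorem gives no rate. For fixed alphabets, compactness supplies some
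positive bound. In cryptography, however, the alphabets grow with a security
parameter, and negligible leakage is as good as none. The theorem therefore
leaves room for primitives that stay far from trivial while their leakage
tends to zero. This is the subject of a question posed in~\cite{SSS09}:
\begin{itemize}
\item How much must a quantum protocol leak, given only the distance
$\dist(P)$ from its output distribution to the nearest trivial primitive?
\end{itemize}

\myparagraph{Contributions.}
Let $\omega(d)$ be the infimum of the leakage over all primitives with
$\dist(P)\ge d$ and all protocols that are correct in the strict sense
of~\cite{SSS09}. Let $\omega^*(d)$ be the same infimum when only the output
distribution has to be correct. Both range over alphabets and registers of
every finite size. We show that both are positive for every $d>0$, and that
\begin{align*}
\omega(d)&\sim 2d^2\log\tfrac1d, &
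\omega^*(d)&\sim 2d^2\log\tfrac1d &&(d\to0),\\
\omega(d)&\sim \log\tfrac1{1-d}, &
\omega^*(d)&\sim \half\log\tfrac1{1-d} &&(d\to1).
\end{align*}
Theorem~\ref{thm:main} gives the precise statement with error terms. In
particular, negligible leakage forces the outputs to be negligibly close to a
trivial primitive.

Our main tool is the classical quantity
\[
\Gamma(P)=\min\ \big[\,I(Y;Y'|X)+I(X;Y'|Y)\,\big],
\]
where $Y'$ ranges over the random variables for which $(X,Y')$ also has
distribution $P$. We prove that every strictly correct protocol leaks at
least $\Gamma(P)$, and every protocol at least $\Gamma(P)/2$. Neither
constant can be improved. The minimum is a convex program, so it avoids the
optimization over complex phases that limited the bounds of~\cite{SSS09}. It
is also additive. Hence the leakage of $n$ copies of a non-trivial primitive
grows linearly in $n$, even if the copies are generated jointly.

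\myparagraph{Related Work.}
The closest results are those of~\cite{SSS09} and its journal
version~\cite{SSS15}, which are quantitative for particular kinds of
oblivious transfer. Gold, Hagen, Alabi and Chitambar~\cite{GHAC26} recently
introduced a one-shot privacy error for the same setting. They show that it
vanishes exactly for trivial primitives, and compute it for several specific
states. We know of no earlier lower bound on leakage in terms of $\dist(P)$
alone. Robust impossibility results are known for the evaluation of
functions with inputs~\cite{BCS12,OS22,HW24}, and for reductions to trusted
randomness~\cite{WW14,HW24}. They concern cheating probabilities or
simulation errors, and are not directly comparable with ours.

The two terms in $\Gamma$ are coordinates of the tension region of
Prabhakaran and Prabhakaran~\cite{PP14}, which is a monotone for classical
protocols. Our use of complex interpolation follows the work on
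recoverability~\cite{Wilde15,SBT17,JRSWW18}. Applied to the Holevo bound,
recoverability says that a measurement which loses little information can be
approximately undone; see also~\cite{SBW15}. We need a conclusion about the
classical distribution of the outcomes instead. Yang~\cite{Yang26} writes the
loss of relative entropy as an exact integral over the boundary of a strip.
Our identity~\eqref{eq:energy} is of this kind, and we do not claim it as
new. On the classical side we use correlated
sampling~\cite{KT02,Holenstein09}. We also use the idea, familiar from the
Balog--Szemer\'edi--Gowers theorem and its entropic
form~\cite{Gowers98,Tao10}, that a graph with many four-cycles has dense
neighborhoods.

\myparagraph{Roadmap.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:protocols}
describes the model. Section~\ref{sec:leakage} states the general bounds and
derives the main theorem from them. Section~\ref{sec:universal} treats
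oblivious transfer, and Section~\ref{sec:conclusion} lists open problems.
The longer proofs are in the appendices.

\section{Preliminaries}
\label{sec:prelim}

\myparagraph{Distributions.}
Alphabets are finite, and entropies are in nats unless stated otherwise. A
primitive $P$ on $\cX\times\cY$ has marginals $p$ and $q$, which we take to
be strictly positive. We write $P(y|x)$ and $P(x|y)$ for its conditional
distributions, and set
\[
r(x,y)=\frac{P(x,y)}{p(x)q(y)},\qquad\text{so that}\qquad
I(X;Y)=\Ex_P\ln r.
\]
Relative entropy is denoted by $D(\cdot\|\cdot)$. The total variation
distance between $P$ and $Q$ is $1-\sum\min(P,Q)$. It is at most
$\sqrt{1-F(P,Q)^2}$, where $F(P,Q)=\sum\sqrt{PQ}$. The Euclidean distance
$\|\sqrt P-\sqrt Q\|$ does not increase when we pass to marginals.

\myparagraph{Quantum Information Theory.}
Registers have finite dimension. We write $S(A)$, $S(A;B)$ and $S(A;B|C)$ for
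von Neumann entropy, mutual information and conditional mutual information.
We use the Schatten norms $\|\cdot\|_s$, H\"older's inequality for these
norms, and operator concavity of the square root~\cite{Bhatia97}. The inner
product of two matrices is $\ip MN=\tr M^\dagger N$. Powers and logarithms of
a positive semidefinite matrix are taken on its support. In particular
$\rho^0$ is the projector onto the support of $\rho$.

\myparagraph{Trivial Primitives.}
In~\cite{SSS09}, a primitive is called trivial if $Y$ determines the
dependent part~\cite{WW04} of $X$, that is, the distribution $P(\cdot|X)$.
This says that any two of the distributions $P(\cdot|x)$ are equal or have
disjoint supports. So $Q$ is trivial exactly when it is a sum of product
measures on \emph{blocks} $\cX_k\times\cY_k$, where the sets $\cX_k$ are
pairwise disjoint and so are the sets $\cY_k$.

\begin{definition}
We let $\dist(P)$ be the least total variation distance between $P$ and a
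trivial distribution on $\cX\times\cY$.
\end{definition}
The trivial distributions form a compact set, so $\dist(P)=0$ only if $P$ is
trivial. Allowing $Q$ to use larger alphabets changes nothing, since we can
restrict it to $\cX\times\cY$ and renormalize.

\myparagraph{Integrals on a Strip.}
An \emph{exponential sum} is a finite sum $G(z)=\sum_jc_je^{\lambda_jz}$ with
$c_j\in\mathbb C$ and $\lambda_j\in\mathbb R$. Put
\[
w_0(t)=\frac{\pi}{\sinh^2\pi t},\qquad w_1(t)=\frac{\pi}{\cosh^2\pi t},
\]
and note that $\int w_1=2$. For a function $G$ on the boundary of the strip
$0\le\re z\le\frac12$, define
\[
\bd[G]=\int_{\mathbb R}w_0(t)G(it)\dt+\int_{\mathbb R}w_1(t)G(\half+it)\dt.
\]
The first integral is a principal value at $t=0$. It is an ordinary integral
when $G(it)\ge0$ or $G(it)=O(t^2)$. The following form of the Poisson formula
is proved in Appendix~\ref{app:strip}.

\begin{lemma}\label{lem:strip}
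Let $G$ and $\Phi$ be exponential sums.
\begin{enumerate}
\item[(a)] If $G(0)=0$, then $\bd[G]=G'(0)$.
\item[(b)] If $\Phi(0)=1$, $\Phi'(0)=c\in\mathbb R$, and $|\Phi(it)|\le1$ for
all real $t$, then $\half\int w_1(t)|\Phi(\half+it)|\dt\ge e^{c/2}$.
\end{enumerate}
\end{lemma}

\section{Two-Party Protocols and Their Final States}
\label{sec:protocols}

\subsection{Realizations and Embeddings}

We work in the quantum honest-but-curious model of~\cite{SSS09}, without a
trusted third party. Both players purify their actions, so a protocol ends in
a pure state. Conversely, Alice can prepare any pure state and send Bob his
share. It is therefore enough to study states.

\begin{definition}
A pure state $\ket\psi_{AA'BB'}$ is a \emph{realization} of $P$ if measuring
$A$ and $B$ in the computational basis gives $(X,Y)\sim P$. It is an
\emph{embedding} of $P$ if in addition $S(XA';Y)=S(X;YB')=I(X;Y)$. For any
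realization we set
\[
\delta_A=S(AA';Y)-I(X;Y),\quad \delta_B=S(X;BB')-I(X;Y),\quad
\Delta_\psi=\max\{\delta_A,\delta_B\}.
\]
\end{definition}

Embeddings are the final states of the protocols called correct
in~\cite{SSS09} and strictly correct in~\cite{SSS15}. An example is the
\emph{canonical embedding} $\sum_{x,y}\sqrt{P(x,y)}\ket{x,y}_{AB}$.

\subsection{Excess Entanglement}

One quantity lets us handle both notions of correctness together. Let
$S_0=S(BB')$ be the entanglement entropy of $\ket\psi$. Let $S_X$ be the
average entanglement entropy left after $A$ is measured, and $S_{XY}$ the
average left after both $A$ and $B$ are measured.

\begin{definition}
The \emph{excess entanglement} of a realization is
$\Lambda_\psi=S_0-S_{XY}-I(X;Y)$.
\end{definition}

\begin{lemma}\label{lem:excess}
Every realization satisfies
$\Delta_\psi\le\Lambda_\psi\le\delta_A+\delta_B\le2\Delta_\psi$. Every
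embedding satisfies $\Lambda_\psi=\delta_A=\delta_B=\Delta_\psi$.
\end{lemma}
\begin{proof}
The states left by the measurements are pure. Hence $S(X;BB')=S_0-S_X$ and
$S(A';Y|X)=S_X-S_{XY}$, which gives $\Lambda_\psi=\delta_B+S(A';Y|X)$. The
last term equals $S(XA';Y)-I(X;Y)$. By data processing it lies between $0$
and $\delta_A$, and for an embedding it is $0$. The same argument applies
with the players exchanged. \qed
\end{proof}
For embeddings, the equality $\delta_A=\delta_B$ is the symmetry lemma
of~\cite{SSS09}.

\section{The Leakage of Non-Trivial Primitives}
\label{sec:leakage}

\subsection{A Classical Lower Bound on Leakage}

\begin{definition}
The \emph{resampling cost} $\Gamma(P)$ is the minimum of
$I(Y;Y'|X)+I(X;Y'|Y)$ over all distributions of $(X,Y,Y')$ with $(X,Y)\sim P$
and $(X,Y')\sim P$.
\end{definition}

If $P$ is trivial, we can draw $Y'$ afresh within the block of $(X,Y)$. Both
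terms then vanish, so $\Gamma(P)=0$.

\begin{lemma}\label{lem:additive}
The minimization defining $\Gamma(P)$ is a convex program. Moreover,
$\Gamma(P_1\otimes P_2)=\Gamma(P_1)+\Gamma(P_2)$.
\end{lemma}
\begin{proof}
The constraints are linear, and under them the objective equals
\begin{equation}\label{eq:objective}
2H(Y|X)+H(X|Y)-H(YY'|X)-H(X|YY').
\end{equation}
The first two terms depend only on $P$, and are additive. The last two
entropies are concave in the joint distribution, which proves convexity. For
$P_1\otimes P_2$, each of them is at most the sum of the corresponding
entropies of the two coordinates. Equality holds when the coordinates are
independent. This proves additivity. \qed
\end{proof}

\begin{theorem}\label{thm:gamma}
Every realization $\ket\psi$ of $P$ satisfies $\Lambda_\psi\ge\Gamma(P)$.
\end{theorem}

The proof is in Appendix~\ref{app:gamma}. It applies Lemma~\ref{lem:strip} to
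a trace function that contains two arbitrary weight functions. These weights
act as Lagrange multipliers for the two constraints on $(X,Y,Y')$. With
Lemmas~\ref{lem:excess} and~\ref{lem:additive} we obtain a direct-sum bound.

\begin{corollary}\label{cor:sum}
For every $n\ge1$, each embedding of $P^{\otimes n}$ leaks at least
$n\Gamma(P)$, and each realization leaks at least $n\Gamma(P)/2$.
\end{corollary}

\subsection{Leakage and the Distance from Trivial Primitives}

The next theorem is purely classical. Part~(a) is useful when $\Gamma$ is
small, and part~(b) when it is large. Both are proved in
Appendix~\ref{app:rounding}.

\begin{theorem}\label{thm:rounding}
Let $P$ be a primitive, and let $\Gamma=\Gamma(P)$.
\begin{enumerate}
\item[(a)] Some trivial $Q$ satisfies $1-F(P,Q)^2\le30\,\Gamma$. In
particular, $\dist(P)^2\le30\,\Gamma$.
\item[(b)] $\displaystyle\ln\frac1{1-\dist(P)}\le\Gamma+3\ln(4\Gamma+6)+7$.
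\end{enumerate}
\end{theorem}

For small distances, part~(a) misses the true leakage by a logarithmic
factor. To recover it we go back to the quantum state.

\begin{theorem}\label{thm:log}
There is an absolute constant $C$ such that every realization $\ket\psi$ of a
primitive with $d=\dist(P)>0$ satisfies
\[
\min\{\delta_A,\delta_B\}\ \ge\ d^2\Big(2\ln\frac{d}{\Lambda_\psi}-C\Big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:log}, and the idea is as follows. We rotate
Bob's registers by $\rho^{it}$, where $\rho$ is his reduced state, and follow
the output distribution as $t$ varies. Its non-trivial part turns out to have
almost no weight at frequencies below $2\ln(d/\Lambda_\psi)$. On the other
hand, an oscillation of size $d$ at frequency $L$ costs about $d^2L$ in
leakage.

\subsection{The Optimal Bounds}

For $0<d<1$, recall that $\omega(d)$ is the infimum of $\Delta_\psi$ over all
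embeddings of all primitives with $\dist(P)\ge d$, and that $\omega^*(d)$ is
the infimum over all realizations. Two families of examples, analyzed in
Appendix~\ref{app:examples}, bound these functions from above.

\begin{lemma}\label{lem:examples}
\begin{enumerate}
\item[(a)] For $0<d\le\frac18$, some primitive on two bits has
$\dist(P)\ge d$ and an embedding with leakage at most $2d^2\ln\frac1d+O(d^2)$.
\item[(b)] For every $n\ge5$, some primitive has $\dist(P)\ge1-\frac4n$, an
embedding with leakage at most $\ln n$, and a realization with leakage
$\frac12\ln n$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Main Theorem]\label{thm:main}
For all $0<d<1$ we have $\omega(d)\ge d^2/30$ and $\omega^*(d)\ge d^2/60$. As
$d\to0$,
\[
2d^2\ln\tfrac1d-2d^2\ln\ln\tfrac1d-O(d^2)\ \le\ \omega^*(d)\ \le\ \omega(d)
\ \le\ 2d^2\ln\tfrac1d+O(d^2).
\]
As $d\to1$, with $K=\ln\frac1{1-d}$, both $\omega(d)$ and $2\omega^*(d)$ lie
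between
\[
K-3\ln K-O(1)\qquad\text{and}\qquad K+\ln5.
\]
\end{theorem}
\begin{proof}
The first claim follows from Corollary~\ref{cor:sum} and
Theorem~\ref{thm:rounding}(a).

For the second, let $\ket\psi$ realize a primitive with $\dist(P)\ge d$. The
bound in Theorem~\ref{thm:log} increases with $d$ wherever it is positive,
and $\Lambda_\psi\le2\Delta_\psi$. Hence
$\Delta_\psi\ge d^2(2\ln\frac d{2\Delta_\psi}-C)$. If
$\Delta_\psi\ge2d^2\ln\frac1d$, there is nothing to prove. Otherwise
$\frac d{2\Delta_\psi}\ge(4d\ln\frac1d)^{-1}$, and the lower bound follows.
The upper bound is Lemma~\ref{lem:examples}(a).

For the third, Theorem~\ref{thm:rounding}(b) shows that $\dist(P)\ge d$
implies $\Gamma(P)\ge K-3\ln(4K+6)-7$. Corollary~\ref{cor:sum} then gives the
lower bounds. For the upper bounds, take $n=\lceil4/(1-d)\rceil$ in
Lemma~\ref{lem:examples}(b). \qed
\end{proof}

The primitives of Lemma~\ref{lem:examples}(b) have $\Gamma(P)\sim\ln n$, by
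Theorems~\ref{thm:gamma} and~\ref{thm:rounding}(b). So the constants $1$ and
$\frac12$ in Corollary~\ref{cor:sum} are optimal.

The theorem also covers protocols that make errors. If the output
distribution is within $\varepsilon<\dist(P)$ of $P$, then its distance from
the trivial primitives is at least $\dist(P)-\varepsilon$. The leakage,
computed for the actual outputs, is then at least
$\omega^*(\dist(P)-\varepsilon)$.

\section{The Leakage of Oblivious Transfer}
\label{sec:universal}

For concrete primitives, a relaxation of $\Gamma$ is easy to evaluate. Let
$v_x$ be the unit vector with entries $v_x(y)=\sqrt{P(y|x)}$. Let $X'$ be a
copy of $X$ that is independent of $X$ given $Y$, and put
$T(P)=\Ex\ip{v_X}{v_{X'}}$. The next lemma is proved in
Appendix~\ref{app:rounding}.

\begin{lemma}\label{lem:overlap}
Every primitive satisfies $\Gamma(P)\ge-\ln T(P)$.
\end{lemma}

In \emph{1-out-of-$n$ transfer of $\ell$-bit strings}, $X=(x_1,\dots,x_n)$ is
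uniform and $Y=(c,x_c)$ for a uniform index $c$. Here $\ip{v_x}{v_{x'}}$ is
the fraction of positions in which $x$ and $x'$ agree. The variables $X$ and
$X'$ agree in position $c$ and are independent elsewhere. Thus
$T=(1+(n-1)2^{-\ell})/n$.

In \emph{noisy 1-out-of-2 bit transfer}, the bit $x_c$ is flipped with
probability $\lambda$ before Bob receives it. Put
$s=2\sqrt{\lambda(1-\lambda)}$. If $x$ and $x'$ differ in $j$ positions, then
$\ip{v_x}{v_{x'}}=1-j(1-s)/2$. The mean of $j$ is
$2\lambda(1-\lambda)+\frac12=(1+s^2)/2$. Thus $T=1-(1-s)(1+s^2)/4$.

Table~\ref{tab:bounds} lists the resulting bounds. The last one is positive
for every $\lambda<\frac12$.\footnote{In~\cite{SSS09} this primitive is
described as trivial for $\lambda\ge\frac14$. Under the definition of
triviality it is not: for $0<\lambda<\frac12$ it has full support and is not
a product. In the classical protocol given there, Alice knows which bit she
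sent, and this tells her more about $Y$ than $X$ does.} For noiseless
1-out-of-2 transfer of single bits, the exact value of $\frac12$ bit found
in~\cite{SSS09} is larger than our general bound $\log_2\frac43$.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c}\hline
{\bf primitive}&{\bf lower bound in bits}&{\bf bound in~\cite{SSS09}}\\\hline
1-out-of-2, $\ell$-bit strings\ &$1-\log_2(1+2^{-\ell})$&
$1-O(\ell2^{-\ell})$\\\hline
1-out-of-$n$, $\ell$-bit strings\ &
\ $\log_2n-\log_2\big(1+(n-1)2^{-\ell}\big)$\ &not treated\\\hline
1-out-of-2, noise $\lambda$&$-\log_2\big(1-\frac14(1-s)(1+s^2)\big)$&
\ only for $\lambda<\sin^2\frac\pi8$\\\hline
\end{tabular}
\medskip
\caption{Lower bounds on the leakage of embeddings. Half of each of our
bounds holds for all realizations.}
\label{tab:bounds}
\end{table}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

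The impossibility theorem of~\cite{SSS09} is stable, uniformly in the size of
the primitive. We have determined the leading term of the least possible
leakage at small and at large distances from the trivial primitives, under
both notions of correctness.

Our upper and lower bounds differ in their second-order terms. Can the doubly
logarithmic losses in Theorem~\ref{thm:main} be removed? Is a pair of bits
exactly extremal for small $d$? The exact value of $\omega(d)$ at
intermediate distances is also unknown.

Our proofs use the purity of the final state. It remains open to find
comparable bounds for players who may call an ideal primitive. One may also
ask for the optimal relation between $\dist(P)$ and the one-shot privacy
error of~\cite{GHAC26}.

\begin{thebibliography}{JRSWW18}

\bibitem[BB84]{BB84} C.~H. Bennett and G.~Brassard. Quantum cryptography:
Public key distribution and coin tossing. In \emph{IEEE Int. Conf. on
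Computers, Systems and Signal Processing}, 1984.

\bibitem[Bha97]{Bhatia97} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem[BCS12]{BCS12} H.~Buhrman, M.~Christandl, and C.~Schaffner. Complete
insecurity of quantum protocols for classical two-party computation.
\emph{Phys. Rev. Lett.} 109:160501, 2012.

\bibitem[ES63]{ES63} P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener
Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ.
Halle-Wittenberg Math.-Natur. Reihe} 12, 1963.

\bibitem[GHAC26]{GHAC26} M.~Gold, S.~Hagen, D.~Alabi, and E.~Chitambar.
Quantum secure non-interactive reductions. arXiv:2609.38452, 2026.

\bibitem[Gow98]{Gowers98} W.~T. Gowers. A new proof of Szemer\'edi's theorem
for arithmetic progressions of length four. \emph{Geom. Funct. Anal.} 8, 1998.

\bibitem[HW24]{HW24} E.~H\"anggi and S.~Winkler. Lower bounds for quantum
secure function evaluation reductions. arXiv:2405.12121, 2024.

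\bibitem[Hol09]{Holenstein09} T.~Holenstein. Parallel repetition:
Simplification and the no-signaling case. \emph{Theory of Computing} 5, 2009.

\bibitem[JRSWW18]{JRSWW18} M.~Junge, R.~Renner, D.~Sutter, M.~M. Wilde, and
A.~Winter. Universal recovery maps and approximate sufficiency of quantum
relative entropy. \emph{Ann. Henri Poincar\'e} 19, 2018.

\bibitem[KT02]{KT02} J.~Kleinberg and \'E.~Tardos. Approximation algorithms
for classification problems with pairwise relationships. \emph{J. ACM} 49,
2002.

\bibitem[Lo97]{Lo97} H.-K. Lo. Insecurity of quantum secure computations.
\emph{Phys. Rev. A} 56:1154, 1997.

\bibitem[LC97]{LC97} H.-K. Lo and H.~F. Chau. Is quantum bit commitment
really possible? \emph{Phys. Rev. Lett.} 78:3410, 1997.

\bibitem[May97]{Mayers97} D.~Mayers. Unconditionally secure quantum bit
commitment is impossible. \emph{Phys. Rev. Lett.} 78:3414, 1997.

\bibitem[OS22]{OS22} S.~Osborn and J.~Sikora. A constant lower bound for any
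quantum protocol for secure function evaluation. arXiv:2203.08268, 2022.

\bibitem[PP14]{PP14} V.~M. Prabhakaran and M.~M. Prabhakaran. Assisted common
information with an application to secure two-party sampling. \emph{IEEE
Trans. Inf. Theory} 60, 2014.

\bibitem[SSS09]{SSS09} L.~Salvail, C.~Schaffner, and M.~Sot\'akov\'a. On the
power of two-party quantum cryptography. In \emph{ASIACRYPT}, 2009.

\bibitem[SSS15]{SSS15} L.~Salvail, C.~Schaffner, and M.~Sot\'akov\'a.
Quantifying the leakage of quantum protocols for classical two-party
cryptography. \emph{Int. J. Quantum Inf.} 13, 2015. arXiv:1501.01549.

\bibitem[SBW14]{SBW15} K.~P. Seshadreesan, M.~Berta, and M.~M. Wilde. R\'enyi
squashed entanglement, discord, and relative entropy differences.
arXiv:1410.1443, 2014.

\bibitem[Sio58]{Sion58} M.~Sion. On general minimax theorems. \emph{Pacific
J. Math.} 8, 1958.

\bibitem[SBT17]{SBT17} D.~Sutter, M.~Berta, and M.~Tomamichel. Multivariate
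trace inequalities. \emph{Comm. Math. Phys.} 352, 2017.

\bibitem[Tao10]{Tao10} T.~Tao. Sumset and inverse sumset theory for Shannon
entropy. \emph{Combin. Probab. Comput.} 19, 2010.

\bibitem[Wil15]{Wilde15} M.~M. Wilde. Recoverability in quantum information
theory. \emph{Proc. R. Soc. A} 471, 2015.

\bibitem[WW14]{WW14} S.~Winkler and J.~Wullschleger. On the efficiency of
classical and quantum secure function evaluation. \emph{IEEE Trans. Inf.
Theory} 60, 2014. arXiv:1205.5136.

\bibitem[WW04]{WW04} S.~Wolf and J.~Wullschleger. Zero-error information and
applications in cryptography. In \emph{IEEE Information Theory Workshop},
2004.

\bibitem[Yan26]{Yang26} T.-H. Yang. Quantum data processing equality.
arXiv:2609.33815, 2026.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:strip}}
\label{app:strip}

(a) Integrate $\pi G(z)/\sin^2\pi z$ counterclockwise around the strip,
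passing to the right of $0$ on a small half-circle. The integrand has no pole
inside the contour. It decays exponentially as
$|\operatorname{Im}z|\to\infty$, because $G$ is bounded on the strip. As the
half-circle shrinks, the two vertical sides together contribute $i\bd[G]$.
The pole at $0$ is at most simple, with residue $G'(0)/\pi$, so the
half-circle contributes $-iG'(0)$. The total is zero.

(b) Let $G(z)=1-e^{-cz}\Phi(z)$. Then $G(0)=G'(0)=0$ and $\re G(it)\ge0$. By
(a), $\int w_1(t)\re G(\half+it)\dt\le0$. Hence
$2\le e^{-c/2}\int w_1(t)|\Phi(\half+it)|\dt$. \qed

\section{Proof of Theorem~\ref{thm:gamma}}
\label{app:gamma}

Write $\Lambda=\Lambda_\psi$. Arrange the amplitudes of $\ket\psi$ in a
matrix $\Psi$, with rows indexed by the computational basis of $BB'$ and
columns by that of $AA'$. Let $E_x$ and $F_y$ be the diagonal projectors onto
$A=x$ and $B=y$. Put $\Psi_x=\Psi E_x$ and $\Psi_{xy}=F_y\Psi_x$, so that
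$\|\Psi_{xy}\|_2^2=P(x,y)$. Define the states
\[
\rho=\Psi\Psi^\dagger,\qquad
\rho_x=\frac{\Psi_x\Psi_x^\dagger}{p(x)},\qquad
\tau_{xy}=\frac{\Psi_{xy}^\dagger\Psi_{xy}}{P(x,y)}\quad(P(x,y)>0).
\]
Then $\rho=\sum_xp(x)\rho_x$, and
\[
S_0=S(\rho),\qquad S_X=\Ex\,S(\rho_X),\qquad S_{XY}=\Ex\,S(\tau_{XY}).
\]

Fix real functions $f,g$ on $\cX\times\cY$. Let
$G_x(z)=\sum_{y'}e^{2zg(x,y')}F_{y'}$, and consider the exponential sum
\begin{equation}\label{eq:Phi}
\Phi(z)=\sum_{x,y:\,P(x,y)>0}r(x,y)^z\,e^{2zf(x,y)}\,
\tr\big[F_y\,\rho^z\,G_x(z)\,\Psi_x\,\tau_{xy}^{-z}\,\Psi_{xy}^\dagger\big].
\end{equation}

\myparagraph{The Origin.}
We have $\rho^0\Psi_x=\Psi_x$ and
$\tau_{xy}^0\Psi_{xy}^\dagger=\Psi_{xy}^\dagger$, so $\Phi(0)=1$. Five
factors in~\eqref{eq:Phi} depend on $z$. We differentiate them in order,
using $\sum_y\Psi_{xy}^\dagger F_y=\Psi_x^\dagger$ for the third and the
fourth. This gives
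\[
\Phi'(0)=I(X;Y)+2\Ex_Pf-S_0+2\Ex_Pg+S_{XY}=-\Lambda+2\Ex_Pf+2\Ex_Pg.
\]

\myparagraph{The Line $\re z=0$.}
The matrices $\rho^{it}$, $G_x(it)$ and $\tau_{xy}^{-it}$ are contractions,
and the first two do not depend on $y$. By Cauchy--Schwarz,
\[
|\Phi(it)|^2\le\sum_{x,y}\|F_y\rho^{it}G_x(it)\Psi_x\|_2^2\cdot
\sum_{x,y}\|\Psi_{xy}\|_2^2\le1.
\]

\myparagraph{The Line $\re z=\frac12$.}
Let $z=\half+it$. Then
$\|\tau_{xy}^{-z}\Psi_{xy}^\dagger\|_\infty=\sqrt{P(x,y)}$. Define
\[
\nu_t(y'|y)=\|F_y\rho^zF_{y'}\|_2^2/q(y).
\]
This is a probability distribution in $y'$, since $\tr F_y\rho=q(y)$. By
H\"older's inequality,
$\|F_y\rho^zF_{y'}\Psi_x\|_1\le\sqrt{q(y)\nu_t(y'|y)P(x,y')}$. Expanding
$G_x(z)$, we get
\[
|\Phi(\half+it)|\le\sum_{x,y,y'}e^{f(x,y)+g(x,y')}
P(x,y)\sqrt{P(y'|x)\,\nu_t(y'|y)}.
\]
Now put $\nu=\half\int w_1(t)\nu_t\dt$ and
$m(x,y,y')=P(x,y)\sqrt{P(y'|x)\nu(y'|y)}$. Neither depends on $f$ or $g$.
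Lemma~\ref{lem:strip}(b) and concavity of the square root give
\begin{equation}\label{eq:dual}
\ln\sum_{x,y,y'}m(x,y,y')\,e^{f(x,y)+g(x,y')}\ \ge\
-\Lambda/2+\Ex_Pf+\Ex_Pg\qquad\text{for all }f,g.
\end{equation}

\myparagraph{Duality.}
Let $R$ range over the probability distributions on the support of $m$, and
write $D(R\|m)=\Ex_R\ln(R/m)$. By the Gibbs variational principle,
\eqref{eq:dual} says that
\[
\inf_{f,g}\max_R\Big\{\Ex_R\big[f(X,Y)+g(X,Y')\big]-\Ex_Pf-\Ex_Pg
-D(R\|m)\Big\}\ge-\Lambda/2.
\]
The expression in braces is affine in $(f,g)$. It is continuous and concave
in $R$, which ranges over a compact convex set. By the minimax
theorem~\cite{Sion58} we may exchange the infimum and the maximum. So a
single $R$ makes the expression at least $-\Lambda/2$ for all $f,g$. This
forces $(X,Y)\sim P$ and $(X,Y')\sim P$ under $R$, and it gives
$D(R\|m)\le\Lambda/2$. Finally,
\begin{align*}
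\Lambda\ge2D(R\|m)
&=D\big(R\,\|\,P(x,y)P(y'|x)\big)+D\big(R\,\|\,P(x,y)\nu(y'|y)\big)\\
&\ge I(Y;Y'|X)+I(X;Y'|Y)\ \ge\ \Gamma(P).
\end{align*}
Here the first divergence equals $I(Y;Y'|X)$. The second exceeds $I(X;Y'|Y)$
by $\Ex\,D(R_{Y'|Y}\|\nu(\cdot|Y))\ge0$. \qed

\section{Proofs of Properties of the Resampling Cost}
\label{app:rounding}

Throughout this appendix, $R$ is a distribution of $(X,Y,Y')$ that attains
$\Gamma=\Gamma(P)$.

\subsection{Proof of Lemma~\ref{lem:overlap}}

Let $u_y$ be the unit vector with entries $u_y(y')=\sqrt{R_{Y'|Y}(y'|y)}$.
The distributions $P(x,y)v_x(y')^2$ and $P(x,y)u_y(y')^2$ have $R$ at
relative entropy $I(Y;Y'|X)$ and $I(X;Y'|Y)$ from them, respectively. By
Jensen's inequality,
\begin{equation}\label{eq:vu}
\Ex_P\ip{v_X}{u_Y}\ \ge\
\Ex_R\frac{P(X,Y)\,v_X(Y')\,u_Y(Y')}{R(X,Y,Y')}\ \ge\ e^{-\Gamma/2}.
\end{equation}
By Cauchy--Schwarz, the left-hand side is at most
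$\big(\Ex\|\Ex[v_X|Y]\|^2\big)^{1/2}=\sqrt{T(P)}$. \qed

\subsection{Proof of Theorem~\ref{thm:rounding}(a)}

We may assume $30\Gamma<1$. Put $\varepsilon(x)=\sum_yP(y|x)\|v_x-u_y\|^2$.
By~\eqref{eq:vu},
\[
\Ex\,\varepsilon(X)\le2(1-e^{-\Gamma/2})\le\Gamma.
\]
For any $x,c\in\cX$, the triangle inequality and Cauchy--Schwarz give
\begin{equation}\label{eq:dichotomy}
\ip{v_x}{v_c}\,\|v_x-v_c\|
\le\sum_yv_x(y)v_c(y)\big(\|v_x-u_y\|+\|v_c-u_y\|\big)
\le\sqrt{\varepsilon(x)}+\sqrt{\varepsilon(c)}.
\end{equation}
Let $\cN(x)=\{y:\|v_x-u_y\|\le\frac25\}$, and let $\tilde v_x$ be $v_x$ with
its entries outside $\cN(x)$ set to zero. Markov's inequality gives
$\|v_x-\tilde v_x\|\le\frac52\sqrt{\varepsilon(x)}$.

Go through $\cX$ in order of non-decreasing $\varepsilon(x)$. If $\cN(x)$
meets $\cN(c)$ for an earlier center $c$, choose one such $c$ and set
$c(x)=c$. Otherwise declare $x$ a center and set $c(x)=x$. The sets $\cN(c)$
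of distinct centers are then disjoint. Also
$\varepsilon(c(x))\le\varepsilon(x)$ and $\|v_x-v_{c(x)}\|\le\frac45$, so
that $\ip{v_x}{v_{c(x)}}\ge\frac{17}{25}$. By~\eqref{eq:dichotomy},
\[
\|v_x-\tilde v_{c(x)}\|\le\Big(\frac{50}{17}+\frac52\Big)
\sqrt{\varepsilon(x)}\le\sqrt{30\,\varepsilon(x)}.
\]
The vector $\xi(x,y)=\sqrt{p(x)}\,\tilde v_{c(x)}(y)$ therefore satisfies
$\|\sqrt P-\xi\|^2\le30\Gamma<1$, so it is non-zero. The distribution
$Q=\xi^2/\|\xi\|^2$ is trivial, with blocks $\{x:c(x)=c\}\times\cN(c)$.
Finally, $1-F(P,Q)^2$ is the squared distance from $\sqrt P$ to the line
through $\xi$, which is at most $30\Gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:rounding}(b)}

A tuple $(x,y,x',y')$ has four \emph{edges}, namely $(x,y)$, $(x,y')$,
$(x',y')$ and $(x',y)$. Let $r_1,\dots,r_4$ be the values of $r$ on them, in
this order. Let $\mu_0=p(x)q(y)p(x')q(y')$, and put
\[
Z=\Ex_{\mu_0}\min\{r_1,r_2,r_3,r_4\}^3.
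\]
We show that $1-\dist(P)\ge Z/2$ and that
$-\ln Z\le\Gamma+3\ln(4\Gamma+6)+6$. Together these imply the claim.

\myparagraph{From Four-Cycles to Blocks.}
For $\zeta=(x',y')$, define the probability distributions
\[
\alpha_x(\zeta)=P(y'|x)P(x'|y'),\qquad\beta_y(\zeta)=P(x'|y)P(y'|x').
\]
Draw $(\zeta_i,t_i)$ for $i=1,2,\dots$ independently and uniformly from
$(\cX\times\cY)\times[0,1]$, and write $\zeta_i=(x_i',y_i')$. Let $i(x)$ be
the first index with $t_i<\alpha_x(\zeta_i)$, and let $j(y)$ be the first
with $t_j<\beta_y(\zeta_j)$. By considering the first index that passes at
least one of the two tests, we see that
\[
\Pr\big[i(x)=j(y),\ \zeta_{i(x)}=\zeta\big]
=\frac{\min\{\alpha_x(\zeta),\beta_y(\zeta)\}}
{\sum_{\zeta'}\max\{\alpha_x(\zeta'),\beta_y(\zeta')\}}
\ge\half\,p(x')q(y')\,r_3\min\{r_2,r_4\}.
\]
Set $\tilde Q(x,y)=p(x)P(y|x'_{i(x)})$ if $i(x)=j(y)$, and $\tilde Q(x,y)=0$
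otherwise. This is a sum of product measures on disjoint blocks, and its mass
is at most $1$. So it lies pointwise below a trivial distribution, and
$\sum\min(P,\tilde Q)\le1-\dist(P)$. Taking expectations,
\[
1-\dist(P)\ \ge\ \half\,\Ex_{\mu_0}\big[r_3\min\{r_2,r_4\}\min\{r_1,r_4\}\big]
\ \ge\ Z/2.
\]

\myparagraph{Counting Four-Cycles.}
Extend $R$ by a copy $X'$ of $X$ that is independent of $X$ given $(Y,Y')$.
All four edges then have distribution $P$. Write $I=I(X;Y)$. Since
\[
H(XYX'Y')=H(X)+H(YY'|X)+H(X|YY'),
\]
formula~\eqref{eq:objective} gives $D(R\|\mu_0)=3I+\Gamma$. From now on,
expectations are under $R$.

For $a\in\{1,2,3,4\}$, let $\mu_a=\mu_0\prod_{b\ne a}r_b$. This is a
probability distribution, namely that of a Markov chain along the other three
edges. The variable $\ell_a=\ln(R/\mu_a)$ has mean $\Gamma$. Its negative
part is at most $e^{-\ell_a-1}$, which has mean at most $1/e$. Hence
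$\Ex|\ell_a|\le\Gamma+2/e$.

Let $J_a=\lfloor\ln r_a\rfloor$ and $J=(J_1,\dots,J_4)$. Since
$\ln r_a-\ln r_1=\ell_a-\ell_1$, we have
$\Ex|J_a-J_1|\le2\Gamma+\frac52$. An integer variable with mean absolute
value at most $M$ has entropy at most $1+\ln\coth\frac1{2M}\le1+\ln(2M+1)$.
To see this, compare it with the distribution proportional to $e^{-|j|/M}$.
Therefore
\begin{equation}\label{eq:levels}
H(J)-H(J_1)\le3+3\ln(4\Gamma+6).
\end{equation}

Let $N(j_1,\dots,j_4)$ be the $\mu_0$-probability that
$e^{j_a}\le r_a<e^{j_a+1}$ for all $a$, and put $N_j=N(j,j,j,j)$. Let $M_j$
be the matrix with entries $\sqrt{p(x)q(y)}$ where
$e^j\le r(x,y)<e^{j+1}$, and $0$ elsewhere. By H\"older's inequality,
\[
N(j_1,\dots,j_4)
=\tr\big[M_{j_1}^{\mathsf T}M_{j_2}M_{j_3}^{\mathsf T}M_{j_4}\big]
\le\prod_a\|M_{j_a}\|_4=\prod_aN_{j_a}^{1/4}.
\]
The four variables $J_a$ have the same distribution. So data processing gives
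\[
3I+\Gamma\ \ge\ -H(J)-\Ex\ln N(J)\ \ge\ -H(J)-\Ex\ln N_{J_1}.
\]
On the other hand, $Z\ge\sum_je^{3j}N_j$ and $\Ex J_1\ge I-1$. By Jensen's
inequality,
\[
\ln Z\ \ge\ H(J_1)+3\Ex J_1+\Ex\ln N_{J_1}\ \ge\ H(J_1)-H(J)-\Gamma-3.
\]
With~\eqref{eq:levels}, this is the required bound on $Z$. \qed

\section{Proof of Theorem~\ref{thm:log}}
\label{app:log}

We keep the notation of Appendix~\ref{app:gamma}. All constants hidden in
$O(\cdot)$ are absolute. We have $\Lambda>0$ by Theorems~\ref{thm:gamma}
and~\ref{thm:rounding}(a). Since $\Lambda$ and $d$ are symmetric in the
players, it suffices to bound $\delta_B$. We will show that for some absolute
$C_1>0$ and every $L>0$,
\begin{equation}\label{eq:goal}
(L-4)\,d\ \le\ \sqrt{L\delta_B}+C_1\Lambda e^{L/2}.
\end{equation}
This implies the theorem with $C=2(4+C_1)$. Indeed, let $L=2\ln(d/\Lambda)$.
If $L\le C$, there is nothing to prove. Otherwise \eqref{eq:goal} gives
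$L\delta_B\ge d^2(L-C/2)^2\ge d^2L(L-C)$.

\subsection{Blocks and a Test Function}

By Theorems~\ref{thm:gamma} and~\ref{thm:rounding}(a), there is a trivial $Q$
for which $\eta=\|\sqrt P-\sqrt Q\|$ satisfies $\eta^2\le60\Lambda$. Take the
blocks of positive $Q$-mass, and add all unused symbols to the first of them.
The sets $\cX_k$ and $\cY_k$ now partition the alphabets. Let $p(\cdot|k)$
and $q(\cdot|k)$ be $p$ and $q$ conditioned on $\cX_k$ and $\cY_k$. Next to a
symbol $x$ or $y$, the letter $k$ always denotes the block of that symbol.

Define the trivial distribution $P^\circ(x,y)=p(x)q(y|k)$ on the blocks, and
$P^\circ=0$ elsewhere. We claim that
\begin{equation}\label{eq:Pcirc}
\|\sqrt P-\sqrt{P^\circ}\|\le4\eta.
\end{equation}
On the blocks, $Q(x,y)=Q_X(x)Q(y|k)$. Replacing $Q(y|k)$ by $q(y|k)$ moves
$\sqrt Q$ by the distance between $\sqrt{Q_Y(y)}$ and
$\sqrt{Q_Y(\cY_k)q(y|k)}$. Each of these two vectors is within $\eta$ of
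$\sqrt q$. Then replacing $Q_X$ by $p$ moves the square root by at most
$\eta$. This proves~\eqref{eq:Pcirc}.

On the blocks, let $s$ be the sign of $P-P^\circ$. Let $s_1(x)$, $s_2(y)$ and
$s_0(k)$ be its conditional means under $P^\circ$ given $x$, $y$ and $k$. Put
\[
\tilde s(x,y)=s(x,y)-s_1(x)-s_2(y)+s_0(k)
\]
on the blocks, and $\tilde s=0$ elsewhere. Then $|\tilde s|\le4$, and
\begin{equation}\label{eq:centered}
\sum_xp(x)\tilde s(x,y)=0\ \text{ for all }y,\qquad
\sum_yq(y)\tilde s(x,y)=0\ \text{ for all }x.
\end{equation}
Since $\tilde s$ is an orthogonal projection of $s$ in $L^2(P^\circ)$, its
norm there is at most $1$. By~\eqref{eq:Pcirc},
\begin{equation}\label{eq:b}
b:=(\Ex_P\tilde s^2)^{1/2}\le1+16\eta.
\end{equation}

Let $\theta\le\eta^2$ be the mass of $P$ outside the blocks. Consider the
restriction of $P-P^\circ$ to the blocks. Its pairing with $s$ is at least
$2d-\theta$, because $P^\circ$ is trivial. The absolute values of its row
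sums add up to $\theta$. Those of its column sums add up to at most
$\theta+\sum_k|p(\cX_k)-q(\cY_k)|\le3\theta$. As $|s_1-s_0|\le2$,
$|s_2|\le1$ and $\Ex_{P^\circ}\tilde s=0$, we conclude that
\begin{equation}\label{eq:U0}
\Ex_P\tilde s\ \ge\ 2d-6\theta\ \ge\ 2d-O(\Lambda).
\end{equation}

For real $t$, let $P_t(x,y)=\|F_y\rho^{it}\Psi_x\|_2^2$. This is a
probability distribution, and $P_0=P$. Define
\[
U(t)=\Ex_{P_t}\tilde s,\qquad\varphi(z)=1-e^{-Lz},\qquad
\kappa(t)=(1-\cos Lt)\,w_0(t).
\]
Note that $\kappa(t)=w_0(t)\re\varphi(it)$. By Lemma~\ref{lem:strip}(a),
$\bd[\re\varphi]=L$. On the strip we have $0\le\re\varphi\le2$ and
$|\varphi|^2\le2\re\varphi$. Hence
\begin{equation}\label{eq:kernel}
L-4\le\int\kappa\le L,\qquad\bd\big[|\varphi|^2\big]\le2L.
\end{equation}
We estimate $\int\kappa U$ in two ways.

\subsection{The Cost of Oscillation}

Let $a(z)$ be the vector whose components are the matrices
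\[
a_{xy}(z)=r(x,y)^z\,F_y\,\rho^z\rho_x^{-z}\,\Psi_x,\qquad P(x,y)>0.
\]
Then $a_{xy}(0)=\Psi_{xy}$ and $\|a_{xy}(it)\|_2^2=P_t(x,y)$. For
$\re z=\frac12$ we have $\|F_y\rho^z\|_2^2=q(y)$ and
$\|\rho_x^{-z}\Psi_x\|_\infty^2=p(x)$, so $\|a_{xy}(z)\|_2^2\le P(x,y)$. Thus
$\|a(z)\|\le1$ on both boundary lines. On these lines, both terms on the
right of
\[
\cE(z):=2\re\big(1-\ip{a(0)}{a(z)}\big)
=\|a(z)-a(0)\|^2+\big(1-\|a(z)\|^2\big)
\]
are therefore non-negative. The derivative of $\ip{a(0)}{a(z)}$ at $0$ is
$I(X;Y)-S_0+S_X=-\delta_B$. By Lemma~\ref{lem:strip}(a),
\begin{equation}\label{eq:energy}
\bd[\cE]=2\delta_B.
\end{equation}

Let $\tilde s$ act on such vectors componentwise, and put
$\chi(z)=\ip{\tilde s\,a(0)}{a(z)-a(0)}$. This is an exponential sum with
$\chi(0)=0$, and $|\chi|^2\le b^2\cE$ on the boundary. Now expand
$\|a_{xy}(it)\|_2^2$ around $a_{xy}(0)$. The mass of $P_t$ outside the
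support of $P$ is $1-\|a(it)\|^2$, so we obtain
\begin{equation}\label{eq:linear}
|U(t)-U(0)-2\re\chi(it)|\le4\,\cE(it).
\end{equation}
The product $\varphi\chi$ has a double zero at $0$, so $\bd[\varphi\chi]=0$.
Consequently
\[
\int\kappa(t)\chi(it)\dt
=\half\int w_0(t)\,(\bar\varphi\chi)(it)\dt
-\half\int w_1(t)\,(\varphi\chi)(\half+it)\dt.
\]
The absolute value of this is at most $\half\bd[|\varphi||\chi|]$. By
Cauchy--Schwarz, \eqref{eq:kernel} and~\eqref{eq:energy}, that is at most
$b\sqrt{L\delta_B}$. Since $\kappa\le2w_0$, \eqref{eq:linear} now gives
\begin{equation}\label{eq:high}
\Big|\int\kappa(t)\big(U(t)-U(0)\big)\dt\Big|
\le2b\sqrt{L\delta_B}+16\,\delta_B.
\end{equation}

\subsection{Conditional States Within a Block}

Let $\sigma_y=\rho^{1/2}F_y\rho^{1/2}/q(y)$. These are states, and
$\sum_yq(y)\sigma_y=\rho$. Put $\bar\rho_k=\sum_xp(x|k)\rho_x$ and
$\bar\sigma_k=\sum_yq(y|k)\sigma_y$. We claim that
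\begin{equation}\label{eq:close}
\sum_xp(x)\|\rho_x^{1/2}-\bar\rho_k^{1/2}\|_2^2=O(\Lambda),\qquad
\sum_yq(y)\|\sigma_y^{1/2}-\bar\sigma_k^{1/2}\|_2^2=O(\Lambda).
\end{equation}

Take $f=g=0$ in~\eqref{eq:Phi}. By Lemma~\ref{lem:strip}(b), some real $t_0$
has $|\Phi(\half+it_0)|\ge e^{-\Lambda/2}$. Let
$\tilde\sigma_y=\rho^{-it_0}\sigma_y\rho^{it_0}$. Using the polar
decompositions of $F_y\rho^{1/2}$ and $\Psi_x$, we find
\[
e^{-\Lambda/2}\le\sum_{x,y}\sqrt{r(x,y)P(x,y)}\,
\|F_y\rho^{1/2+it_0}\Psi_x\|_1
=\Ex_P\|\tilde\sigma_Y^{1/2}\rho_X^{1/2}\|_1.
\]
For any two states $\alpha$ and $\beta$, H\"older's inequality with exponents
$4,2,4$ gives
\[
\|\alpha^{1/2}\beta^{1/2}\|_1^2\le\|\alpha^{1/4}\beta^{1/4}\|_2^2
=\tr\alpha^{1/2}\beta^{1/2}.
\]
Hence
$\Ex_P\|\rho_X^{1/2}-\tilde\sigma_Y^{1/2}\|_2^2\le2(1-e^{-\Lambda})
\le2\Lambda$. The norm in this expectation never exceeds $\sqrt2$. By
\eqref{eq:Pcirc}, the same expectation under $P^\circ$ is therefore at most
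$(\sqrt{2\Lambda}+4\sqrt2\,\eta)^2=O(\Lambda)$.

Under $P^\circ$, the variables $X$ and $Y$ are independent given the block.
Draw $X'$ independently from $p(\cdot|k)$ in the same block. The triangle
inequality through $\tilde\sigma_Y^{1/2}$ gives
$\Ex\|\rho_X^{1/2}-\rho_{X'}^{1/2}\|_2^2=O(\Lambda)$. By operator concavity,
$\bar\rho_k^{1/2}\ge\sum_{x'}p(x'|k)\rho_{x'}^{1/2}$. Thus
\[
\|\rho_x^{1/2}-\bar\rho_k^{1/2}\|_2^2=2-2\tr\rho_x^{1/2}\bar\rho_k^{1/2}
\le\sum_{x'}p(x'|k)\|\rho_x^{1/2}-\rho_{x'}^{1/2}\|_2^2,
\]
which proves the first half of~\eqref{eq:close}. For the second half, use
$q(y)p(x|k)$ in place of $P^\circ$; it satisfies~\eqref{eq:Pcirc} by
symmetry. This gives the bound for the states $\tilde\sigma_y$. It passes to
the $\sigma_y$ because $\rho^{it_0}$ is unitary on the support of $\rho$.

\subsection{The Absence of Low Frequencies}

Define
\begin{align*}
V_x&=\sqrt{p(x)}\,\rho^{-1/2}\rho_x^{1/2},&
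\bar V_x&=\sqrt{p(x)}\,\rho^{-1/2}\bar\rho_k^{1/2},&
\hat V_x&=V_x-\bar V_x,\\
W_y&=\sqrt{q(y)}\,\sigma_y^{1/2}\rho^{-1/2},&
\bar W_y&=\sqrt{q(y)}\,\bar\sigma_k^{1/2}\rho^{-1/2},&
\hat W_y&=W_y-\bar W_y.
\end{align*}
We have $\sum_xV_xV_x^\dagger=\sum_y\bar W_y^\dagger\bar W_y=\rho^0$. Since
$p(\cX_k)\bar\rho_k\le\rho$ and $q(\cY_k)\bar\sigma_k\le\rho$,
\begin{equation}\label{eq:opnorm}
\|\bar V_x\|_\infty^2\le p(x|k),\qquad\|\bar W_y\|_\infty^2\le q(y|k).
\end{equation}
In this notation, \eqref{eq:close} reads
\begin{equation}\label{eq:hat}
\sum_x\|\rho^{1/2}\hat V_x\|_2^2=O(\Lambda),\qquad
\sum_y\|\hat W_y\rho^{1/2}\|_2^2=O(\Lambda).
\end{equation}

Fix $t$, and write $\Omega=\rho^{1/2+it}$, $M_{xy}=W_y\Omega V_x$ and
$\bar M_{xy}=\bar W_y\Omega\bar V_x$. Since
$W_y^\dagger W_y=\rho^0F_y\rho^0$,
\begin{equation}\label{eq:expand}
P_t(x,y)=\|M_{xy}\|_2^2
=2\re\ip{\bar M_{xy}}{M_{xy}}-\|\bar M_{xy}\|_2^2+\|M_{xy}-\bar M_{xy}\|_2^2.
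\end{equation}
We sum the three terms against $\tilde s$, starting with the last. We have
$M_{xy}-\bar M_{xy}=\hat W_y\Omega V_x+\bar W_y\Omega\hat V_x$, so
by~\eqref{eq:hat} the last term contributes $O(\Lambda)$. On each block, the
middle term is a constant times $p(x)q(y)$, so by~\eqref{eq:centered} it
contributes $0$. In the first term, write
\[
M_{xy}=\bar W_y\Omega V_x+\hat W_y\Omega\bar V_x+\hat W_y\Omega\hat V_x.
\]
On each block, the inner product of $\bar M_{xy}$ with the first summand is
$q(y)$ times a function of $x$. With the second summand it is $p(x)$ times a
function of $y$. By~\eqref{eq:centered}, both contribute $0$. Therefore,
uniformly in $t$,
\begin{equation}\label{eq:Ugamma}
U(t)=2\re\gamma(it)+O(\Lambda),
\end{equation}
where $\gamma$ is the exponential sum
\[
\gamma(z)=\sum_{x,y}\tilde s(x,y)\,\tr\big[\bar V_x^\dagger\,\rho^{1/2-z}\,
\bar W_y^\dagger\,\hat W_y\,\rho^{1/2+z}\,\hat V_x\big].
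\]

On the line $\re z=\frac12$, the matrix $\rho^{1/2-z}$ is a contraction, and
$\rho^{1/2+z}$ supplies a factor $\rho^{1/2}$ to each of $\hat W_y$ and
$\hat V_x$. By~\eqref{eq:opnorm},
\[
|\gamma(\half+it)|\le4\sum_k
\Big(\sum_{x\in\cX_k}\sqrt{p(x|k)}\,\|\rho^{1/2}\hat V_x\|_2\Big)
\Big(\sum_{y\in\cY_k}\sqrt{q(y|k)}\,\|\hat W_y\rho^{1/2}\|_2\Big).
\]
Apply Cauchy--Schwarz inside each bracket and then to the sum over $k$.
With~\eqref{eq:hat}, this gives $|\gamma(\half+it)|=O(\Lambda)$.

The function $(1-\cosh Lz)\gamma(z)$ has a double zero at $0$. So
Lemma~\ref{lem:strip}(a) yields
\[
\int\kappa(t)\gamma(it)\dt
=-\int w_1(t)\big(1-\cosh(L(\half+it))\big)\gamma(\half+it)\dt
=O(\Lambda e^{L/2}).
\]
Since $\int\kappa\le L\le e^{L/2}$, it follows from~\eqref{eq:Ugamma} that
\begin{equation}\label{eq:low}
\int\kappa(t)U(t)\dt=O(\Lambda e^{L/2}).
\end{equation}

\subsection{Combining the Estimates}

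By \eqref{eq:high}, \eqref{eq:low} and $\delta_B\le\Lambda$,
\[
U(0)\int\kappa\ \le\ 2b\sqrt{L\delta_B}+O(\Lambda e^{L/2}).
\]
By \eqref{eq:U0} and~\eqref{eq:kernel}, the left-hand side is at least
$2d(L-4)-O(\Lambda L)$. By~\eqref{eq:b},
$b\sqrt{L\delta_B}\le\sqrt{L\delta_B}+O(\Lambda\sqrt L)$. Both error terms
are $O(\Lambda e^{L/2})$, and \eqref{eq:goal} follows. \qed

\section{Proof of Lemma~\ref{lem:examples}}
\label{app:examples}

\subsection{Weakly Correlated Bits}

Let $\varepsilon=2d+4d^2$, and let $P(x,y)=(1+\varepsilon xy)/4$ for
$x,y\in\{\pm1\}$. A trivial distribution with two blocks is supported on
$x=y$ or on $x=-y$. Its distance from $P$ is at least
$(1-\varepsilon)/2\ge d$. Any other trivial distribution is a product, say
with means $\alpha$ and $\beta$. If its distance from $P$ is $d'$, then
$|\alpha|$, $|\beta|$ and $|\varepsilon-\alpha\beta|$ are all at most $2d'$.
Thus $\varepsilon\le2d'+4d'^2$, which forces $d'\ge d$. Hence
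$\dist(P)\ge d$.

The reduced state of the canonical embedding has eigenvalues $\lambda$ and
$1-\lambda$, where
\[
\lambda=\half\big(1-\sqrt{1-\varepsilon^2}\big)=d^2+O(d^3).
\]
Its leakage is at most
$S_0\le\lambda\ln(e/\lambda)=2d^2\ln\frac1d+O(d^2)$. This proves~(a).

\subsection{Graphs of Large Girth}

For every $n\ge3$ there are finite $n$-regular graphs of arbitrarily large
girth~\cite{ES63}. Taking a bipartite double cover, we obtain an $n$-regular
bipartite graph of girth greater than $2n^2$. Let it have $N$ vertices on
each side, and let $P$ be uniform on its $nN$ edges. Then
$H(X|Y)=H(Y|X)=\ln n$.

Let $Q$ be trivial. Call a vertex \emph{heavy} if it lies in a block of $Q$
and has probability at least $n^{-2}$ given that block. A block contains at
most $2n^2$ heavy vertices. So the edges that join two heavy vertices of the
same block form a forest. There are fewer than $2N$ of them, and their
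$P$-mass is at most $2/n$. Every other edge satisfies
$Q(x,y)\le n^{-2}(Q_X(x)+Q_Y(y))$, so the other edges have total $Q$-mass at
most $2/n$. Hence $\sum\min(P,Q)\le4/n$, that is, $\dist(P)\ge1-4/n$.

The canonical embedding leaks $S_0-I(X;Y)\le\ln N-\ln(N/n)=\ln n$. For the
realization, take
\[
\frac1{\sqrt2}\sum_{x,y}\sqrt{P(x,y)}\,\ket{x,y}_{AB}
\big(\ket{0,y}_{A'}\ket{0,\bot}_{B'}+\ket{1,\bot}_{A'}\ket{1,x}_{B'}\big).
\]
Here a shared coin decides which player gets a copy of the other's output. In
the joint state of $X$ and $BB'$, the coin is classical and independent of
$X$. If it is $0$, Bob holds only the classical value $Y$. If it is $1$, he
knows $X$. Hence $\delta_B=\half H(X|Y)=\half\ln n$, and by symmetry
$\delta_A=\half\ln n$. This proves~(b). \qed

\end{document}
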